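\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title{Semitoric transition families from a cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Floch and Palmer proved that Hirzebruch surfaces carry semitoric transition families with prescribed polygons, by developing a theory of blowups and blowdowns for families of integrable systems. We give a short direct proof. The family is given by one formula: in the Hamiltonian of the coupled angular momenta, the parameter $t$ is replaced by $t\chi(J)$, where $J$ generates the circle action and $\chi$ is a bump function. Its singularities are determined by computing one $2\times2$ discriminant and completing one square. We also show that a single case of the original statement has to be excluded.
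\end{abstract}

\section{Introduction}

\subsection{Motivation}

Semitoric systems are four-dimensional integrable systems $(J,H)$ in which $J$ generates a circle action and the singularities are those of toric systems, together with focus-focus points. V\~u Ng\d{o}c \cite{VN} attached convex polygons to them, and these polygons are among the invariants in the classification by Pelayo and V\~u Ng\d{o}c \cite{PVN1,PVN2}. To produce systems with a given polygon, Le Floch and Palmer \cite{LP1} studied deformations of $H$, with $J$ fixed, along which one singular point changes type. Their model is the coupled angular momenta system on $\Sp^2\times\Sp^2$, introduced in \cite{SZ} and analyzed in \cite{LFP}.

Their main existence theorem \cite[Theorem 1.8]{LP1} provides such a deformation on each Hirzebruch surface. The proof starts from the results of \cite{LFP} and passes from one surface to the next by a blowup and a blowdown. This requires defining these operations for non-toric systems, performing them smoothly in the parameter, and controlling them at the times when the system is degenerate.

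A second route to these polygons appears in \cite{LP2}, which gives polynomial Hamiltonians on all Hirzebruch surfaces. There a sphere of points with non-trivial isotropy forces a correction term in $H$, and checking the singularities takes a long computation. Other global formulas on toric manifolds can be found in \cite{HP,DMH,Mura}.

Both difficulties arise far from the level of $J$ on which the transition happens. We avoid them by leaving the toric system unchanged away from that level.

\subsection{Semitoric transition families}

Throughout, $(M,\omega)$ is a compact connected symplectic four-manifold. An integrable system $F=(J,H)$ on $M$ is \emph{semitoric} if $J$ generates an effective $\Sp^1$-action and every singular point is non-degenerate of elliptic-transverse, elliptic-elliptic or focus-focus type.

\begin{dfn}[{\cite[Definitions 1.4 and 1.6]{LP1}}]\label{def:family}
Let $F_t=(J,H_t)$, $0\le t\le1$, be integrable systems on $M$, with $H_t(m)$ smooth in $(t,m)$. They form a \emph{semitoric $1$-transition family} with \emph{transition point} $p$ and \emph{transition times} $0<t^-<t^+<1$ if the following hold.
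\begin{itemize}
\item $F_t$ is semitoric exactly when $t\ne t^\pm$, and for $t=t^\pm$ all singular points other than $p$ are non-degenerate.
\item The point $p$ is elliptic-elliptic for $t\notin[t^-,t^+]$, and is the only focus-focus point for $t\in(t^-,t^+)$.
\item On the level $J^{-1}(J(p))$, the point $p$ maximizes one of $H_0,H_1$ and minimizes the other.
\end{itemize}
\end{dfn}

\subsection{Main results}

For $n\in\Z_{\ge0}$ and $\alpha,\beta>0$, let $W_n(\alpha,\beta)$ be the Hirzebruch surface recalled in Section~\ref{sec:hirz}. Let
\[
\Delta_n(\alpha)=\{(x,y)\mid 0\le y\le\min(x,\beta),\ x+(n-1)y\le\alpha+n\beta\}
\]
be the polygon with vertices $(0,0)$, $(\beta,\beta)$, $(\alpha+\beta,\beta)$, $(\alpha+n\beta,0)$, and set
\[
\sigma(x,y)=(x,\,y+\max(\beta-x,0)).
\]

\begin{thm}\label{thm:main}
Let $n\in\Z_{\ge0}$ and $\alpha,\beta>0$ with $(n,\alpha)\ne(0,\beta)$, and let $0<t^-<t^+<1$. There is a semitoric $1$-transition family on $W_n(\alpha,\beta)$ with transition point $p=[\sqrt{2\alpha},0,\sqrt{2\beta},0]$ and transition times $t^-,t^+$ such that:
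\begin{enumerate}
\item for $t^-<t<t^+$, the marked semitoric polygon is represented by $\Delta_n(\alpha)$, with one marked point $(\beta,y(t))$, $0<y(t)<\beta$, and an upward cut;
\item for $t=t^\pm$, the point $p$ is the only degenerate singular point;
\item for $t<t^-$, there is no focus-focus point and the polygon is $\Delta_n(\alpha)$;
\item for $t>t^+$, there is no focus-focus point and the polygon is $\sigma(\Delta_n(\alpha))$.
\end{enumerate}
\end{thm}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.7]
\filldraw[fill=gray!40] (0,0) node[below]{\footnotesize$(0,0)$} -- (2,2) node[above]{\footnotesize$(\beta,\beta)$} -- (4.5,2) node[above]{\footnotesize$(\alpha+\beta,\beta)$} -- (8.5,0) node[below]{\footnotesize$(\alpha+n\beta,0)$} -- cycle;
\draw[dashed] (2,1)--(2,2);
\node at (2,1) {$\times$};
\begin{scope}[xshift=10.5cm]
\filldraw[fill=gray!40] (0,2) node[above]{\footnotesize$(0,\beta)$} -- (4.5,2) node[above]{\footnotesize$(\alpha+\beta,\beta)$} -- (8.5,0) node[below]{\footnotesize$(\alpha+n\beta,0)$} -- (2,0) node[below]{\footnotesize$(\beta,0)$} -- cycle;
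\end{scope}
\end{tikzpicture}
\caption{The marked polygon $\Delta_n(\alpha)$ and the polygon $\sigma(\Delta_n(\alpha))$, for $n=3$.}
\end{figure}

Taking $t^-<1/2<t^+$ gives \cite[Theorem 1.8]{LP1}, and items 1--4 are those of its detailed version \cite[Theorem 5.2]{LP1}. The case $n=0$, $\alpha=\beta$ is not excluded in \cite{LP1}, but the statement is false there, as we prove in Appendix~\ref{app}.

The proof of Theorem~\ref{thm:main} rests on one observation. Where $dJ\neq0$, the rank one singular points of $(J,H)$ and their types depend only on the restrictions of $H$ to the levels of $J$. So a deformation can be run at a different speed on each level, and in particular stopped on all levels outside a small interval. Apart from basic toric geometry, the only result we quote in the proof is V\~u Ng\d{o}c's construction of the polygon. The two facts that we need about the coupled angular momenta are proved from scratch.

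The detailed theorem in \cite{LP1} also records how its family was built. Our family has the same description up to isomorphism.

\begin{prop}\label{prop:blow}
The family in Theorem~\ref{thm:main} can be chosen as follows, for some $\alpha'\ge\alpha$. Each $F_t$ is obtained, by $n$ toric type blowups alternating with $n$ toric type blowdowns, from a system on $W_0(\alpha',\beta)$ isomorphic to a coupled angular momenta system.
\end{prop}

\begin{rmk}
Two details of \cite[Theorem 5.2]{LP1} need care. First, it bounds $t^\pm$ in terms of $\alpha$ and $\beta$. Since our transition times are arbitrary, we meet these bounds whenever they can be met, which requires $\alpha<4\beta$. Second, it gives the polygon in item 4 as the convex hull of $(0,\beta)$, $(\beta,0)$, $(\alpha+\beta,\beta)$, $(\alpha+n\beta,0)$. This equals $\sigma(\Delta_n(\alpha))$ unless $n=0$ and $\alpha<\beta$. In that case the hull has area $\beta^2$ instead of $\alpha\beta$, so it cannot be the polygon of a system on $W_0(\alpha,\beta)$.
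\end{rmk}

\begin{rmk}
Changing a toric system near one corner to create a focus-focus point is the nodal trade of Symington \cite{Sym}. Local modifications of $H$ with $J$ fixed are used in \cite{DP}, and coefficients depending on $J$ occur in several examples of \cite{LP1}. The conclusion of Lemma~\ref{lem:p} is due to Le Floch and Pelayo \cite{LFP}. The conclusion of Lemma~\ref{lem:rankone} is also known \cite{LFP,HP}, and the relation $\mu\nu=\tau^2$ in its proof appears in \cite{LFP}, where it serves to locate the singular points. Our contribution is the substitution $t\mapsto t\chi(J)$ and the short verification. Unlike those of \cite{LP2}, our Hamiltonians are smooth but not polynomial.
\end{rmk}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:blow} is proved in Section~\ref{sec:blow}, and the excluded case is treated in Appendix~\ref{app}.

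\section{Preliminaries on integrable and semitoric systems}\label{sec:prelim}

\subsection{Singular points}\label{sec:sing}

We use the standard definitions \cite[Section 1.8]{BF} in the following form. Let $\{J,H\}=0$.

A fixed point, that is a point where $dJ=dH=0$, is non-degenerate if and only if the linearizations of $X_J$ and $X_H$ are independent and some linear combination of them has four distinct eigenvalues. It is elliptic-elliptic if these eigenvalues are purely imaginary, and focus-focus if they are neither real nor purely imaginary.

A point $m$ with $dJ(m)\ne0$ is singular if and only if it is a critical point of $H+sJ$ for some $s\in\R$. It is then non-degenerate of elliptic-transverse type if and only if the Hessian of $H+sJ$ induces a definite form on the plane $\ker dJ(m)/\R X_J(m)$. On $\ker dJ(m)$, this Hessian is that of the restriction of $H$ to the level of $J$ through $m$. Hence \emph{both conditions depend only on that restriction}; compare \cite[Lemma 2.4]{HP}.

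All singular points of a toric momentum map are non-degenerate, of elliptic-transverse or elliptic-elliptic type.

\subsection{Semitoric polygons}

Let $\mathcal T$ be the group of maps $(x,y)\mapsto(x,y+kx+c)$ with $k\in\Z$ and $c\in\R$. Call a map \emph{vertical} if it has the form $(x,y)\mapsto(x,g^{(2)}(x,y))$ with $g^{(2)}$ strictly increasing in $y$.

\begin{thm}[{V\~u Ng\d{o}c \cite[Proposition 2.9, Theorems 3.4, 3.8 and 5.3]{VN}}]\label{thm:VN}
Let $F=(J,H)$ be semitoric with at most one focus-focus point. The \emph{cut} is the vertical half-line going up from the focus-focus value, if there is one.
\begin{enumerate}
\item[(a)] The fibers of $F$ are connected, and focus-focus values are interior to $F(M)$. An elliptic-elliptic point is alone in its fiber. If its $J$-value is interior to $J(M)$, it is either the maximum or the minimum of $H$ on its level of $J$, and not both.
\item[(b)] There is a vertical homeomorphism $g$ from $F(M)$ onto a convex polygon $P$ such that, away from the cut, $g$ is a diffeomorphism and $g\circ F$ is a toric momentum map. Over any interval of values of $J$, these properties determine $g$ up to $\mathcal T$. The vertices of $P$ are the images of the elliptic-elliptic values and of the upper end of the cut.
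\item[(c)] The length of $P\cap\{x=j\}$ is the value at $j$ of the Duistermaat--Heckman function of $J$. In particular it does not depend on $H$.
\end{enumerate}
\end{thm}

The polygon $P$, with the image under $g$ of the focus-focus value as marked point and with the upward cut, represents the \emph{marked semitoric polygon} of $F$.

\begin{lm}\label{lem:side}
Let $(J,H_t)$ be systems as in Theorem~\ref{thm:VN}, depending continuously on $t$ in an interval. Let $q$ be elliptic-elliptic for all $t$, with $J(q)$ interior to $J(M)$. Then $q$ maximizes $H_t$ on its level of $J$ for all $t$, or minimizes it for all $t$.
\end{lm}

\begin{proof}
Each of the two conditions defines a closed set of parameters. By Theorem~\ref{thm:VN}(a), these two sets partition the interval.
\end{proof}

\section{Semitoric transition families on Hirzebruch surfaces}\label{sec:main}

\subsection{Hirzebruch surfaces}\label{sec:hirz}

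The surface $W_n(\alpha,\beta)$ is the symplectic reduction of $(\C^4,\frac i2\sum du_k\wedge d\bar u_k)$ by the two-torus with momentum map
\[
\tfrac12\left(|u_1|^2+|u_2|^2+n|u_3|^2,\ |u_3|^2+|u_4|^2\right),
\]
at the level $(\alpha+n\beta,\beta)$. The functions
\[
J=\tfrac12\left(|u_2|^2+|u_3|^2\right),\qquad R=\tfrac12|u_3|^2
\]
form a toric momentum map with image $\Delta_n(\alpha)$, and $p$ lies over the vertex $(\beta,\beta)$. The critical values of $J$ are $0$, $\beta$, $\alpha+\beta$ and $\alpha+n\beta$. Since $(n,\alpha)\neq(0,\beta)$, the point $p$ is the only critical point of $J$ on $J^{-1}(\beta)$.

Put $\alpha'=\alpha$ if $n=0$, and choose any $\alpha'>\beta$ if $n\ge1$. Fix $0<\delta<\min(\alpha,\beta,|\alpha'-\beta|)$ and let $I=(\beta-\delta,\beta+\delta)$. Then $\beta$ is the only critical value of $J$ in $I$.

\begin{lm}\label{lem:ident}
The open sets $J^{-1}(I)$ in $W_n(\alpha,\beta)$ and in $W_0(\alpha',\beta)$ are symplectomorphic by a map preserving $J$ and $R$.
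\end{lm}

\begin{proof}
Assume $n\ge1$, the case $n=0$ being trivial. On $W_n(\alpha,\beta)$ we have
\[
\tfrac12|u_1|^2=\alpha+n\beta-J-(n-1)R\ge\alpha+\beta-J,
\]
and on $W_0(\alpha',\beta)$ we have $\frac12|u_1|^2=\alpha'-J+R\geq\alpha'-J$. So in both cases $u_1\ne0$ wherever $J<\beta+\delta$, and we can use the first circle to make $u_1$ real and positive. Then $u_1$ is determined by the other coordinates and $du_1\wedge d\bar u_1=0$. This identifies both sets with
\[
\{(u_2,u_3,u_4)\mid |u_3|^2+|u_4|^2=2\beta,\ J\in I\}/\Sp^1,
\]
where $\Sp^1$ rotates $(u_3,u_4)$ and the symplectic form is induced by that of $\C^3$.
\end{proof}

The Hopf maps
\[
a=\frac{(2u_3\bar u_4,\ |u_3|^2-|u_4|^2)}{2\beta},\qquad
b=\frac{(2u_2\bar u_1,\ |u_2|^2-|u_1|^2)}{2\alpha'}
\]
take values in the unit sphere of $\C\times\R=\R^3$. They identify $W_0(\alpha',\beta)$ with $(\Sp^2\times\Sp^2,r_1\omega_{\Sp^2}\oplus r_2\omega_{\Sp^2})$, where $r_1=\beta/2$ and $r_2=\alpha'/2$. Note that $r_1\ne r_2$. With $e=(0,0,1)$,
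\[
J=\sca{e}{r_1a+r_2b}+r_1+r_2,\qquad \sca ea=\frac{2R}{\beta}-1,\qquad p=(e,-e).
\]
The flow of $J$ rotates $a$ and $b$ simultaneously about $e$. It therefore preserves the \emph{coupled angular momenta} Hamiltonian
\[
G_\tau=(1-\tau)\sca ea+\tau\sca ab,\qquad 0\le\tau\le1.
\]

\subsection{The system}

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ near $\beta$, and supported in the interval $K=[\beta-\delta/2,\beta+\delta/2]$. Using Lemma~\ref{lem:ident}, define $F_t=(J,H_t)$ on $W_n(\alpha,\beta)$ by
\begin{equation}\label{eq:H}
H_t=\begin{cases}G_{t\chi(J)}&\text{where }J\in I,\\[2pt] 2R/\beta-1&\text{where }J\notin K.\end{cases}
\end{equation}
The two expressions agree on the overlap, because $G_0=2R/\beta-1$. So $H_t(m)$ is smooth in $(t,m)$, and $\{J,H_t\}=0$. Set
\[
\tau^\pm=\frac{r_2}{r_2+(\sqrt{r_2}\mp\sqrt{r_1})^2}.
\]
Since $r_1\ne r_2$, we have $0<\tau^-<\tau^+<1$.

\begin{thm}\label{thm:explicit}
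The systems \eqref{eq:H} form a semitoric $1$-transition family with transition point $p$ and transition times $\tau^\pm$. It satisfies items 1--4 of Theorem~\ref{thm:main} with $t^\pm=\tau^\pm$.
\end{thm}

Theorem~\ref{thm:main} follows by composing the parameter with an increasing diffeomorphism of $[0,1]$ that sends $t^\pm$ to $\tau^\pm$. We prove Theorem~\ref{thm:explicit} in Section~\ref{sec:proof}, after two lemmas on $G_\tau$.

\subsection{The transition point}

\begin{lm}\label{lem:p}
The fixed point $p$ of $(J,G_\tau)$ is elliptic-elliptic for $\tau\notin[\tau^-,\tau^+]$, focus-focus for $\tau\in(\tau^-,\tau^+)$, and degenerate for $\tau=\tau^\pm$.
\end{lm}

\begin{proof}
Up to an overall sign fixed by conventions, the flow of $G_\tau+sJ$ is
\begin{equation}\label{eq:flow}
r_1\dot a=\big((1-\tau+sr_1)e+\tau b\big)\times a,\qquad r_2\dot b=(sr_2e+\tau a)\times b .
\end{equation}
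Identify $e^\perp$ with $\C$, so that $e\times\xi=i\xi$. The linearization of \eqref{eq:flow} at $(e,-e)$ is the endomorphism $i(B+s)$ of $\C^2$, where
\[
B=\begin{pmatrix}(1-2\tau)/r_1&-\tau/r_1\\ \tau/r_2&\tau/r_2\end{pmatrix}.
\]
As a real endomorphism it has eigenvalues $\pm i(\kappa_1+s)$ and $\pm i(\kappa_2+s)$, where $\kappa_1,\kappa_2$ are the eigenvalues of $B$. The characteristic polynomial of $B$ has discriminant
\[
D=\Big(\frac{1-2\tau}{r_1}-\frac{\tau}{r_2}\Big)^2-\frac{4\tau^2}{r_1r_2}
=\frac1{r_1^2}\Big(1-\frac{\tau}{\tau^-}\Big)\Big(1-\frac{\tau}{\tau^+}\Big).
\]
If $D\ne0$, then $B$ is not scalar, and for large $s$ the four eigenvalues are distinct. They are purely imaginary if $D>0$, and neither real nor purely imaginary if $D<0$. If $D=0$, every linear combination of $iB$ and $i\,\mathrm{Id}$ has a multiple eigenvalue.
\end{proof}

\subsection{Rank one points}

\begin{lm}\label{lem:rankone}
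For every $\tau\in[0,1]$, each singular point of $(J,G_\tau)$ on $\Sp^2\times\Sp^2$ with $dJ\ne0$ is non-degenerate of elliptic-transverse type.
\end{lm}

\begin{proof}
For $\tau=0$ the system is toric up to an affine change of $G_0$, so let $\tau>0$. Let $(a,b)$ be a critical point of $G_\tau+sJ$ with $dJ\ne0$. There are $\mu,\nu\in\R$ such that
\begin{equation}\label{eq:crit}
(1-\tau+sr_1)e+\tau b=\mu a,\qquad sr_2e+\tau a=\nu b .
\end{equation}
Geodesics through $a$ and $b$ with velocities $\xi\perp a$ and $\eta\perp b$ have accelerations $-|\xi|^2a$ and $-|\eta|^2b$. Hence the Hessian of $G_\tau+sJ$ is
\[
Q(\xi,\eta)=-\mu|\xi|^2+2\tau\sca\xi\eta-\nu|\eta|^2 .
\]
Taking the cross product of \eqref{eq:crit} with $e$ gives
\begin{equation}\label{eq:cross}
\tau\,e\times b=\mu\,e\times a,\qquad \tau\,e\times a=\nu\,e\times b .
\end{equation}
The vector $X_J=\pm(e\times a,e\times b)$ is nonzero, so by \eqref{eq:cross} both of its components are nonzero and $\mu\nu=\tau^2$. Therefore
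\[
Q(\xi,\eta)=-\frac1\mu\,|\mu\xi-\tau\eta|^2 .
\]

Thus $Q$ is semidefinite. Its null space $N=\{\mu\xi=\tau\eta\}$ contains $X_J$ by \eqref{eq:cross}, and it remains to see that $N\cap\ker dJ$ has dimension at most one. A vector of $N$ is determined by $\xi$, which is orthogonal to both $a$ and $b$. This suffices if $b\ne\pm a$. If $b=\pm a$, then $\mu=\pm\tau$ by \eqref{eq:cross}, so on $N$ we have $\eta=\pm\xi$ and $dJ(\xi,\eta)=(r_1\pm r_2)\sca e\xi$. As $r_1\ne r_2$, on $N\cap\ker dJ$ the vector $\xi$ is orthogonal to both $a$ and $e$, which are independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:proof}

\paragraph{Step 1: the singular points.}
Where $J\notin K$, the map $F_t$ is an invertible affine function of the toric momentum map $(J,R)$, so its singular points are non-degenerate and elliptic. Near $p$ we have $H_t=G_t$, and Lemma~\ref{lem:p} applies. At every other point of $J^{-1}(I)$ we have $dJ\ne0$, and on the level $J^{-1}(j)$ the function $H_t$ coincides with $G_\tau$ for the constant $\tau=t\chi(j)$. By Section~\ref{sec:sing} and Lemma~\ref{lem:rankone}, all singular points in $J^{-1}(I)\setminus\{p\}$ are non-degenerate of elliptic-transverse type.

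In particular, each of these levels contains at most countably many singular orbits. So the singular set has measure zero, and $F_t$ is an integrable system for every $t$. On $J^{-1}(\beta)$, the point $p=(e,-e)$ maximizes $H_0=\sca ea$ and minimizes $H_1=\sca ab$. This verifies Definition~\ref{def:family}, item 2, and the absence of focus-focus points in items 3 and 4. Moreover, by Lemma~\ref{lem:side}, $p$ maximizes $H_t$ on its level for $t<\tau^-$ and minimizes it for $t>\tau^+$.

\paragraph{Step 2: the polygons.}
Fix $t\ne\tau^\pm$ and let $P$ be the polygon of $F_t$ given by Theorem~\ref{thm:VN}. Put $\Delta=\Delta_n(\alpha)$ if $t<\tau^+$, and $\Delta=\sigma(\Delta_n(\alpha))$ if $t>\tau^+$. By Theorem~\ref{thm:VN}(c), the vertical slices of $P$ and $\Delta$ have the same lengths, so
\[
P=\{(x,y+\varphi(x))\mid(x,y)\in\Delta\}
\]
for some function $\varphi$ on $J(M)$. We must show that $\varphi$ is affine with integer slope.

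Over each of the two components of $J(M)\setminus K$, we have $H_t=2R/\beta-1$, and $\sigma$ acts as an element of $\mathcal T$. By the uniqueness in Theorem~\ref{thm:VN}(b), $\varphi$ is affine with integer slope on each component.

Over $I$, the only vertex of $P$ is the one produced by $p$. If $t<\tau^+$, Step 1 shows that it lies on the upper boundary, so the lower boundaries of $P$ and $\Delta$ are both straight over $I$. If $t>\tau^+$, it lies on the lower boundary, so the upper boundaries of $P$ and $\Delta$ are both straight over $I$. In either case $\varphi$ is affine on $I$.

Since $I$ overlaps both components, $\varphi$ is affine with integer slope on all of $J(M)$. Hence $P$ and $\Delta$ differ by an element of $\mathcal T$. Finally, for $\tau^-<t<\tau^+$ the marked point is interior to $\Delta$ and has abscissa $J(p)=\beta$. \qed

\section{Toric type blowups and blowdowns}\label{sec:blow}

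We now prove Proposition~\ref{prop:blow}. Two systems $F,F'$ are \emph{isomorphic} if $F'\circ\phi=h\circ F$ for a symplectomorphism $\phi$ and a vertical diffeomorphism $h$. Where a system is an affine function of a toric momentum map, the toric type blowup of \cite[Section 4]{LP1} is the usual toric blowup. It chops a corner off the polygon and leaves the system over the rest unchanged. We need no other case.

\begin{lm}\label{lem:extend}
Let $\Phi,\Phi'$ be toric momentum maps on compact four-manifolds, with the same image. Let $U$ be an open interval and $C\subset U$ a compact interval. A symplectomorphism $\{\Phi_1\in U\}\to\{\Phi_1'\in U\}$ intertwining $\Phi$ and $\Phi'$ agrees over $C$ with a global symplectomorphism intertwining them.
\end{lm}

\begin{proof}
Delzant's theorem \cite{Del} provides some global intertwining symplectomorphism. Over $U$ it differs from the given one by a symplectomorphism preserving $\Phi$. Over a convex, relatively open subset of the polygon, any such map is the time-one flow of a torus-invariant function $f$ \cite[Section 7]{LT}. Correct the global map by the time-one flow of $\rho(\Phi_1)f$, where $\rho$ has compact support in $U$ and equals $1$ near $C$.
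\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blow}]
For a smooth function $\theta\colon\R\to[0,1]$, write $F^\theta=(J,G_{\theta(J)})$ on $W_0(\alpha',\beta)$. We show that \eqref{eq:H} is obtained from $F^{t\chi}$ by blowups and blowdowns, and that $F^{t\chi}$ is isomorphic to $F^t=(J,G_t)$.

\paragraph{Step 1: the blowups and blowdowns.}
There is nothing to do if $n=0$. For $n\ge1$, choose $\max(\alpha,\beta)<\alpha'<\alpha+n\beta$, and put
\[
\lambda=\frac{\alpha'-\alpha}{n}\in(0,\beta),\qquad \alpha_k=\alpha'-k\lambda,\qquad P_k=\Delta_k(\alpha_k).
\]
For $0\le k<n$, the pentagon $P_k\cap P_{k+1}$ is obtained from $P_k$ by a corner chop of size $\lambda$ at $(\alpha_k+\beta,\beta)$. It is also obtained from $P_{k+1}$ by a corner chop of size $\beta-\lambda$ at $(\alpha_{k+1}+(k+1)\beta,0)$. All the removed triangles lie in the region $x\ge\min(\alpha+\beta,\alpha')>\beta+\delta$, over which the system is $(J,2R/\beta-1)$.

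So $n$ blowups alternating with $n$ blowdowns turn $F^{t\chi}$ into a system on a toric manifold with polygon $P_n=\Delta_n(\alpha)$. This system is unchanged over $I$ and equals $(J,2R/\beta-1)$ outside $J^{-1}(K)$. Lemmas~\ref{lem:ident} and~\ref{lem:extend}, with $U=I$ and $C=K$, identify it with \eqref{eq:H}.

\paragraph{Step 2: two auxiliary systems.}
Linearizing \eqref{eq:flow} at $(\epsilon_1e,\epsilon_2e)$, $\epsilon_k=\pm1$, as in Lemma~\ref{lem:p}, gives the discriminant
\[
\Big(\frac{1-\tau+\epsilon_2\tau}{r_1}-\frac{\epsilon_1\tau}{r_2}\Big)^2+\frac{4\epsilon_1\epsilon_2\tau^2}{r_1r_2}.
\]
This is positive if $\epsilon_1=\epsilon_2$. At $(-e,e)$ it equals $(1/r_1-\tau/r_2)^2+4\tau(1-\tau)/(r_1r_2)$, which is also positive. So the three fixed points other than $p$ are elliptic-elliptic for all $\tau$.

Choose $\varepsilon>0$ such that $\chi=1$ on $U=(\beta-3\varepsilon,\beta+3\varepsilon)$. Let $\psi\colon\R\to[0,1]$ be smooth, vanish near $\beta$, and equal $1$ for $|x-\beta|\ge\varepsilon$. By the computation above and Lemma~\ref{lem:rankone}, the systems $F^{t\psi}$ and $F^{t\psi\chi}$ are semitoric without focus-focus points for all $t\in[0,1]$.

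By Lemma~\ref{lem:side}, their polygons have the vertex over $\beta$ on the upper boundary and the vertex over $\alpha'$ on the lower boundary, as at $t=0$. Compare either polygon with $\Delta_0(\alpha')$ as in Section~\ref{sec:proof}. Since $\alpha'\ne\beta$, the shift $\varphi$ is affine near every point. Its slope is an integer because both systems equal $(J,G_0)$ near the level $\beta$. Hence there are vertical diffeomorphisms $g,g'$ such that
\[
\Phi=g\circ F^{t\psi},\qquad \Phi'=g'\circ F^{t\psi\chi}
\]
are toric momentum maps with image $\Delta_0(\alpha')$.

\paragraph{Step 3: the isomorphism.}
Over $U$ the two auxiliary systems coincide. There $g$ and $g'$ differ by an element of $\mathcal T$ and have the same image, so $g=g'$ and $\Phi=\Phi'$. By Lemma~\ref{lem:extend}, there is a symplectomorphism $\phi$ with $\Phi'\circ\phi=\Phi$ which is the identity where $|J-\beta|\le2\varepsilon$.

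Let $h$ be the identity for $|x-\beta|<2\varepsilon$ and $(g')^{-1}\circ g$ for $|x-\beta|>\varepsilon$; these agree on the overlap. Then $F^{t\chi}\circ\phi=h\circ F^t$. This holds in the first region because $\chi=1$ there, and in the second because $\psi=1$ there.
\end{proof}

\appendix

\section{The case $n=0$, $\alpha=\beta$}\label{app}

The obstruction below is the one behind \cite[Lemma 3.13]{LP1}. We include a direct proof.

\begin{prop}
No semitoric $1$-transition family has, for $t^-<t<t^+$, the marked polygon $\Delta_0(\beta)$ with marked point over $\beta$ and upward cut.
\end{prop}

\begin{proof}
Suppose that such a family exists, and fix $t_0\in(t^-,t^+)$. The vertex $(\beta,0)$ is not on the cut. So it comes from an elliptic-elliptic point $q\ne p$ of $F_{t_0}$, which minimizes $H_{t_0}$ on $J^{-1}(\beta)$.

As $\beta$ is interior to $J(M)$, the point $q$ is an isolated fixed point of the circle action. In suitable local coordinates, $J-\beta$ is an indefinite quadratic form, and the level $J^{-1}(\beta)$ is its null cone. The flow of $H_t$ preserves the fixed set of the action, so $q$ is a fixed point of $F_t$ for all $t$. It is non-degenerate for all $t$ by Definition~\ref{def:family}. Its type is thus locally constant in $t$, and it is always elliptic-elliptic.

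Consequently, for each $t$ there are complex linear coordinates $(w_1,w_2)$ on $T_qM$ in which $d^2J(q)$ and $d^2H_t(q)$ are independent combinations of $|w_1|^2$ and $|w_2|^2$. So $d^2H_t(q)$ does not vanish on the punctured null cone. It is positive there for $t=t_0$, hence for all $t$. Thus $q$ is a strict local minimum of $H_t$ on $J^{-1}(\beta)$, and by Theorem~\ref{thm:VN}(a) it is a global minimum for $t=0$ and $t=1$. At one of these two times, $p$ is also a global minimum. Then $p$ and $q$ lie in the same fiber, contradicting Theorem~\ref{thm:VN}(a).
\end{proof}

\end{document}
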